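# Three-dimensional DLA has radius O(√n), and power-law bounds for border aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that diffusion-limited aggregation (DLA) in $\mathbb Z^3$ with $n$ particles has radius $O(\sqrt n)$. This improves Lawler's 1991 bound $n^{1/2}(\log n)^{1/4}$. For border aggregation in a ball of radius $N$ in $\mathbb Z^d$, we show that the number of particles is at least of order $N^{3/2}$, $N^2\log^2N$ and $N^{d-1}\log N$ for $d=2$, $d=3$ and $d\ge4$ respectively. This refutes the order $N^{d/2}$ predicted by Thacker and Volkov for $d\ge3$. Finally, an entropy argument shows that border aggregation with suppressed branching occupies a polynomially small fraction of the ball.

## 1. Introduction

For $A\subset\mathbb Z^d$, let $\partial A$ be the set of sites outside $A$ with a neighbour in $A$, and let $\bar A=A\cup\partial A$. Write $B(x,r)=\{y\in\mathbb Z^d:|y-x|<r\}$.

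In **DLA** [WS], $\mathcal A_1=\{0\}$, and $\mathcal A_{n+1}$ is obtained by adding a site of $\partial\mathcal A_n$ chosen according to harmonic measure from infinity. Put $\operatorname{rad}\mathcal A_n=\max_{x\in\mathcal A_n}|x|$.

In **border aggregation** [TV], also called internal erosion [LP], the initial cluster is $A_0=\mathbb Z^d\setminus B(0,N)$. Each particle performs a simple random walk from the origin, stops on first reaching the boundary of the cluster, and joins the cluster there. Let $\xi_N$ be the number of particles released until the origin joins.

### Previous results

Kesten [K1, K2, K3] proved that almost surely $\operatorname{rad}\mathcal A_n=O(n^{2/(d+1)})$ for $d=2$ and $d\geq4$, and $O(\sqrt{n\log n})$ for $d=3$. Lawler [L, §2.6] improved the latter bound to $n^{1/2}(\log n)^{1/4}$. Losev and Smirnov [LS] reproved Lawler's bound by another method, and it has remained the best known; see [DJ, §1.3].

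In the other direction, it is open whether $n^{-1/d}\operatorname{rad}\mathcal A_n\to\infty$. Dembo and Junge [DJ] recently excluded limit shapes of full density.

For border aggregation, Thacker and Volkov [TV] proved that, with high probability, $\xi_N\ge N^{4/3-\varepsilon}$ for $d=2$ and $\xi_N\ge cN^{d/2}$ for $d\ge3$. They suggested the lower bound $N^{3/2}$ in the plane, and believed $N^{d/2}$ to be the correct order for $d\ge3$. Levine and Peres [LP] conjectured that in the plane $\xi_N$ grows like $N^\alpha$ with $\alpha<2$.

### New results

Constants $c,C>0$ depend only on $d$ and may change from line to line.

**Theorem 1.** For DLA in $\mathbb Z^3$,
$$\mathbb P(\operatorname{rad}\mathcal A_n>C\sqrt n)\le Ce^{-cn^{1/14}}.$$
In particular, $\limsup_n n^{-1/2}\operatorname{rad}\mathcal A_n\le C$ almost surely.

Thus the bound $O(n^{2/(d+1)})$ holds in every dimension. Lawler's estimate on harmonic measure is sharp at the end of a segment, so it cannot be improved for general connected sets. We show instead that a DLA branch cannot remain as exposed as a segment: the potential behind its tip is small throughout a paraboloid-shaped region.

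**Theorem 2.** With probability at least $1-Ce^{-cN^{1/14}}$,
$$
\xi_N\ge\begin{cases}cN^{3/2},&d=2,\\ cN^2\log^2N,&d=3,\\ cN^{d-1}\log N,&d\ge4.\end{cases}
$$

This proves the planar bound suggested in [TV] and refutes the prediction $N^{d/2}$ for every $d\ge3$. The cases $d\ne3$ need only Kesten's path counting. The case $d=3$ uses the estimate behind Theorem 1.

Our upper bound concerns a one-parameter extension of the model. For $x\ne0$, let $x^+$ be obtained by moving the first coordinate of largest absolute value one step towards $0$. The *tip sites* of a cluster $A\not\ni0$ are
$$\mathcal T(A)=\{x^+:x\in A\}\setminus A.$$
Fix $p\in[0,1]$. A particle that stops at a tip site always sticks. A particle that stops elsewhere sticks with probability $p$ and is otherwise discarded. Let $M_N(p)$ be the number of sites added until the origin joins.

For $p=1$ we have $M_N(1)=\xi_N$. For $p=0$ the model is a version of Laplacian needle growth, studied non-rigorously in [KKMF].

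**Theorem 3.** For all $d\ge2$, $N\ge2$ and $p\in[0,1]$,
$$\mathbb E M_N(p)\le CN^d\,(p+N^{-1})^{1/3}\log^2N.$$

The density therefore vanishes when $p=o(\log^{-6}N)$. When $p\le N^{-\varepsilon}$ there is a power saving, as in the Levine–Peres conjecture. For planar needles the bound is $CN^{5/3}\log^2N$.

The sticking rule alone does not force sparsity, since an array of parallel needles advancing together would fill a positive fraction of the ball. Theorem 3 shows that diffusive screening destroys such arrays. I know of no earlier rigorous power-law bound for this instability in a lattice growth model.

**What remains open.** Theorem 3 gives nothing for fixed $p>0$, so the Levine–Peres conjecture itself is not proved. Theorem 1 removes the logarithm but does not lower the exponent $1/2$.

## 2. Preliminaries

Write $\Delta f(x)=\frac1{2d}\sum_{y\sim x}f(y)-f(x)$. Let $G_D(x,y)$ be the expected number of visits to $y$ by a walk started at $x$ before it leaves $D$. This is zero unless $x,y\in D$. For $d\ge3$, put $G=G_{\mathbb Z^d}$.

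We use three standard facts [LL, Chapters 4 and 6].

**Green function estimates.** For $d\ge3$,
$$G(x,y)=g|x-y|^{2-d}+O(|x-y|^{-d}),\qquad g=g(d)>0.$$
The planar potential kernel is $\frac2\pi\log|x|+\text{const}+O(|x|^{-2})$. Optional stopping then gives, for large $r$ and $r/4\le|x|<r$,
$$
G_{B(0,r)}(0,x)\le C(r+1-|x|)r^{1-d},\qquad
G_{B(0,r)}(0,x)\ge cr^{1-d}\ \text{ if }|x|\le r-1. \tag{1}
$$
Also $G_D\le C\log N$ whenever $D\subset B(0,N)$.

**Harnack inequality.** If $h\ge0$ on $\overline{B(z,2r)}$ and $h$ is harmonic in $B(z,2r)$, then $h\le Ch(z)$ on $B(z,r)$.

**Beurling estimate** [K2]. If $F\subset\mathbb Z^2$ contains a path from $x$ to infinity, a walk started next to $x$ leaves $B(x,r)$ before hitting $F$ with probability at most $Cr^{-1/2}$.

### Continuous time

Given a cluster $A$, put $D_A=\mathbb Z^d\setminus\bar A$ and
$$
u_A(x)=\begin{cases}\mathbb P_x(\text{the walk never visits }\bar A)&\text{for DLA in }\mathbb Z^3,\\ G_{D_A}(0,x)&\text{for border aggregation.}\end{cases}
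$$
Each $y\in\partial A$ joins at rate
$$\lambda_A(y)=\frac1{2d}\sum_{z\sim y}u_A(z).$$
Set $\lambda_A=0$ off $\partial A$.

For DLA, $\lambda_A$ is the equilibrium measure of $\bar A$, which is proportional to harmonic measure. For border aggregation, $\lambda_A$ is the distribution of the stopping site, until the time $\tau$ at which $0\in\bar A$. At time $\tau$ all rates vanish, and only the last particle, at the origin, remains to be added. In both cases the jump chain is the original model. There is no explosion because the total rate is at most $|\partial A|$.

Write $A_t,u_t,\lambda_t$ for these objects at time $t$. We construct the process from independent mean-one exponential variables $\zeta_y$: the site $y$ joins when $\int_0^t\lambda_s(y)\,ds$ reaches $\zeta_y$.

The function $u_t$ is nonnegative, is nonincreasing in $t$, and vanishes on $\bar A_t$. Moreover,
$$\Delta u_t(y)=\lambda_t(y)\ge0,\qquad \int_0^\infty\Delta u_t(y)\,dt\le\zeta_y. \tag{2}$$
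This holds at every site, except the origin in border aggregation.

The *parent* of an added site is its first neighbour to belong to the cluster, with ties in $A_0$ broken arbitrarily. A *branch* is a path $\gamma_0,\dots,\gamma_R$ in which each site is the parent of the next. Branches are self-avoiding. If $t_i$ is the time at which $\gamma_i$ joins, then
$$\zeta_{\gamma_i}=\int_{t_{i-1}}^{t_i}\lambda_t(\gamma_i)\,dt,\qquad 1\le i\le R. \tag{3}$$

### Good sites

For $d=3$, put
$$Z(z,r)=\sum_yG_{B(z,2r)}(z,y)\zeta_y.$$
Call $x$ *good* if $\zeta_x\ge\eta$ and
$$Z(z,r)\le Wr^2\quad\text{for all integers }r\ge1\text{ and all }z\text{ with }|z-x|\le2r^4.$$
For $d\ne3$, call $x$ good if $\zeta_x\ge\eta$.

Let $\mathcal E_R$ be the event that every self-avoiding path of $R$ sites in $B(0,R^3)$ has at least $R/2$ good sites.

**Lemma 4.** The constants $\eta,W>0$ can be chosen so that $\mathbb P(\mathcal E_R^c)\le Ce^{-cR^{1/7}}$.

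*Proof.* For $d\ne3$, use the union bound $CR^{3d}(2d)^R2^R\eta^{R/2}$ with $\eta$ small.

Let $d=3$. The coefficients in $Z(z,r)$ are at most $G(0,0)<2$. Their sum is a mean exit time, which is at most $9r^2$. Since $\mathbb Ee^{\theta\zeta}\le e^{2\theta}$ for $0\le\theta\le1/2$,
$$\mathbb P(Z(z,r)>Wr^2)\le e^{-(W/4-9/2)r^2}.$$

Call $x$ *$r$-bad* if $Z(z,r)>Wr^2$ for some $z$ with $|z-x|\le2r^4$, or if $r=1$ and $\zeta_x<\eta$. Given any $\beta$, we can choose $W$ and $\eta$ so that this has probability at most $e^{-\beta r^2}$ for every $r$. These events are independent for sites at mutual distances greater than $8r^4$.

A path violating $\mathcal E_R$ contains at least $R/(4r^2)$ sites that are $r$-bad, for some $r$. Among them we can greedily select $m=\lceil R/(C_1r^{14})\rceil$ sites at mutual distances greater than $8r^4$.

List the selected sites in path order. Their successive $\ell^1$ distances sum to at most $R$, so the number of possible lists is at most
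$$CR^9\,2^{3m}\binom{R+3m}{3m}\le CR^9(Cr^{14})^{3m}.$$
For $\beta$ large, the probability that some list consists of $r$-bad sites is at most $CR^9e^{-2mr^2}$. Finally, $mr^2\ge r^2$ and $mr^2\ge m^{1/7}r^2\ge cR^{1/7}$. Summing over $r$ proves the lemma. ∎

## 3. A speed limit for branches in three dimensions

Throughout this section $d=3$. We first show that $u_t$ is small near old parts of the cluster. The time integral used in the proof is the Baiocchi transform from Hele-Shaw flow, and the estimate is the familiar quadratic growth bound for obstacle problems.

**Lemma 5.** Let $s<t$, $z\in A_s$ and $r\ge1$. In border aggregation, assume $0\notin B(z,2r)$. Then
$$u_t\le\frac{C\,Z(z,r)}{t-s}\quad\text{on }B(z,r).$$

*Proof.* Let $U=\int_s^tu_{t'}\,dt'$ and $B=B(z,2r)$. Then $U\ge0$ and $U(z)=0$. By (2), $0\le\Delta U(y)\le\zeta_y$ in $B$.

Let $h$ be harmonic in $B$ and equal to $U$ on $\partial B$. Then $h=U+G_B\Delta U\ge U$ in $B$, and $h(z)\le Z(z,r)$. Monotonicity in time and the Harnack inequality give
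$$(t-s)u_t\le U\le h\le CZ(z,r)\quad\text{on }B(z,r).\qquad∎$$

Next we bound the probability of escaping from the tip of a possibly bent paraboloid. The shape is suggested by Ivantsov's travelling paraboloid in crystal growth.

**Lemma 6.** Let $0<\varepsilon\le1/2$, let $S\ge2$ be an integer, and let $x\in\mathbb Z^3$. For each integer $s\in[\varepsilon^{-4},S]$, let $z_s$ be a site with $s\le|z_s-x|<s+1$. Put
$$\Gamma=\bigcup_sB(z_s,\varepsilon\sqrt s).$$
A walk started next to $x$ leaves $B(x,3S)$ before hitting $\Gamma$ with probability
$$q\le\frac{C\log(1/\varepsilon)}{\log S}.$$

*Proof.* We may assume $S\ge\varepsilon^{-8}$, since otherwise the bound is trivial. Let
$$\varphi(y)=\sum_sG(y,z_s).$$
This function is harmonic off $\Gamma$ and is at most $C$ outside $B(x,3S)$. The starting point lies outside $\Gamma$, and there
$$\varphi\ge g\log S-4g\log(1/\varepsilon)-C. \tag{4}$$

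Suppose the walk first enters $\Gamma$ at $y$. Since $y$ has a neighbour outside $\Gamma$ and $\varepsilon\sqrt s\ge2$, we have $|y-z_s|\ge\varepsilon\sqrt s/2$ for every $s$.

Put $\rho=|y-x|$ and $b=\varepsilon\sqrt\rho$. Then $\varepsilon^{-4}/2\le\rho\le2S$ and $2\le2b\le\rho/2$. There are $O(b)$ indices with $|s-\rho|\le2b$, and each contributes $O(1/b)$ to $\varphi(y)$. For every other index, $|y-z_s|\ge|s-\rho|-1$, so
$$G(y,z_s)\le\frac g{|s-\rho|}+\frac C{|s-\rho|^2}.$$
Summing separately over $s<\rho$ and $s>\rho$ gives
$$\varphi(y)\le g\log\frac\rho b+g\log\frac Sb+C=g\log S+2g\log\frac1\varepsilon+C=:L.$$

By optional stopping, the right side of (4) is at most $(1-q)L+C$. Hence $qL\le6g\log(1/\varepsilon)+C$. Since $L\ge g\log S$, the lemma follows. ∎

**Proposition 7.** Let $R$ be large and suppose $\mathcal E_R$ holds. Let $\gamma_0,\dots,\gamma_R$ be a branch in $B(0,R^3)$. Suppose that $u_t\le K$, for all $t$, at every site within distance $R$ of the branch. In border aggregation, suppose also that none of these sites is the origin. Then
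$$t_R-t_0\ge\frac{cR\log R}{K}.$$

*Proof.* Put $T=t_R-t_0$, $S=\lfloor R^{1/4}\rfloor$ and $a=K/\log R$. Define the maximal recent speed of the branch by
$$V(t)=\sup_{h>0}\frac1h\,\#\{0\le j<R:\ t-h\le t_j\le t\}.$$
By the Hardy–Littlewood maximal inequality for finite measures, $\{V>v\}$ has Lebesgue measure at most $CR/v$. Therefore
$$\int_{t_0}^{t_R}\sqrt{V(t)}\,dt\le\int_0^\infty\min(T,CRw^{-2})\,dw\le C\sqrt{RT}. \tag{5}$$

Fix $i\ge R/4$ such that $x=\gamma_i$ is good. Fix also $t\in(t_{i-1},t_i)$ and $\varepsilon\in(0,1/2]$.

For an integer $s\in[\varepsilon^{-4},S]$, let $j<i$ be the largest index with $|\gamma_j-x|\ge s$, and put $z_s=\gamma_j$. Such an index exists because the branch is self-avoiding and $R/4>|B(x,S)|$. We have $|z_s-x|<s+1$ and $i-j\ge s$. The times $t_j,\dots,t_{i-1}$ lie in $[t_j,t]$, so
$$t-t_j\ge s/V(t).$$

Take $r=\lceil\varepsilon\sqrt s\rceil\le2\varepsilon\sqrt s$. Then $r^4\ge\varepsilon^4s^2\ge s$, so $|z_s-x|\le2r^4$. Because $x$ is good, $Z(z_s,r)\le Wr^2$. Lemma 5 now gives
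$$u_t\le C\varepsilon^2V(t)\quad\text{on }B(z_s,\varepsilon\sqrt s).$$

The function $u_t$ is subharmonic in $B(x,3S)$ and is at most $K$ on the boundary of this ball. Applying Lemma 6 at each neighbour of $x$ gives
$$\lambda_t(x)\le C\varepsilon^2V(t)+Ca\log(1/\varepsilon).$$
Choose $\varepsilon^{-2}=4+V(t)/a$. Then
$$\lambda_t(\gamma_i)\le Ca\log\bigl(4+V(t)/a\bigr)\le C\bigl(a+\sqrt{aV(t)}\bigr).$$

On $\mathcal E_R$, at least $R/4$ indices $i\ge R/4$ have $\gamma_i$ good. Summing (3) over these indices and using (5), we obtain
$$\eta R/4\le C\bigl(aT+\sqrt{aTR}\bigr).$$
This forces $aT\ge cR$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $\sigma(r)$ be the first time the cluster contains a site of norm at least $r$. Consider the last $R$ steps of the ancestral line of the site added at time $\sigma(2R)$. They form a branch in $B(0,2R+1)$ whose first site has norm at least $R$. Proposition 7 with $K=1$ shows that, on $\mathcal E_R$,
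$$\sigma(2R)-\sigma(R)\ge c_0R\log R. \tag{6}$$

For $t\ge\sigma(R)$, the cluster contains sites $z_1,\dots,z_R$ with $s\le|z_s|<s+1$. These satisfy $\sum_sG(y,z_s)\le C\log R$ for every $y$. The last-exit decomposition gives $\sum_y\lambda_t(y)G(y,z_s)=1$ for each $s$. Summing over $s$ yields the standard capacity bound
$$\sum_y\lambda_t(y)\ge\frac{cR}{\log R}.$$

Consequently, the number of particles arriving in the time interval of length $c_0R\log R$ after $\sigma(R)$ dominates a Poisson variable of mean $cR^2$. By (6) and Lemma 4, there is a constant $c_1>0$ such that
$$\mathbb P\bigl(|A_{\sigma(2R)}|\le c_1R^2\bigr)\le Ce^{-cR^{1/7}}.$$
Take $R=\lceil\sqrt{n/c_1}\rceil$. If $\operatorname{rad}\mathcal A_n\ge2R$, then $|A_{\sigma(2R)}|\le n\le c_1R^2$. This proves the tail bound, and Borel–Cantelli gives the almost sure statement. ∎

**Proof of Theorem 2.** Assume $N$ is large. Let $\mathcal R$ be the set of powers of $4$ in $[\sqrt N,N/8]$, so that $|\mathcal R|\ge c\log N$. We work on $\bigcap_{R\in\mathcal R}\mathcal E_R$, which has the required probability by Lemma 4.

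The ancestral line of the site added at time $\tau$ runs from $A_0$ to a neighbour of the origin. For each $R\in\mathcal R$, take the $R$ steps of this line that end at its first site of norm at most $N-2R$. Let $T_R$ be the time this piece takes to grow.

The sites of the piece have norms in $(N-2R-1,N-R]$. The pieces are therefore disjoint, and $\tau\ge\sum_{R\in\mathcal R}T_R$. Each piece lies in $B(0,R^3)$ and is at distance more than $R$ from the origin. Within distance $R$ of it, (1) gives
$$u_t\le G_{B(0,N)}(0,\cdot)\le K:=CRN^{1-d}.$$

* For $d\ge4$, (3) gives $\eta R/2\le KT_R$. Thus $T_R\ge cN^{d-1}$ for every $R\in\mathcal R$.
* For $d=3$, Proposition 7 gives $T_R\ge cN^2\log N$ for every $R\in\mathcal R$.
* For $d=2$, take the largest $R\in\mathcal R$, so that $R\ge N/32$ and $K\le C$. Every site of $\bar A_t$ is joined to infinity within $\bar A_t$. The Beurling estimate gives $\lambda_t\le CR^{-1/2}$ on the piece, and (3) gives $T_R\ge cN^{3/2}$.

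Hence $\tau$ satisfies the claimed lower bounds. Until time $\tau$, particles arrive according to a rate-one Poisson process, so a Poisson tail bound transfers these bounds to $\xi_N$. ∎

## 5. Entropy and screening: proof of Theorem 3

The proof has two main steps. First, the total amount by which growing tips screen one another is bounded by the entropy of the cluster, which is small when branching is rare. Second, tips that together capture many particles must screen one another substantially.

Assume $N$ is large, and write $A+y=A\cup\{y\}$. In continuous time, the chain jumps from $A$ to $A+y$ at rate
$$r_A(y)=\begin{cases}\lambda_A(y),&y\in\mathcal T(A),\\ p\lambda_A(y),&\text{otherwise.}\end{cases}$$
It has finitely many states and is absorbed at time $\tau$. In every state, $\sum_y\lambda_A(y)\le1$.

### 5.1 Duration

**Lemma 8.** There is a constant $C_0$ such that $\mathbb P(\tau>C_0N^d)\le e^{-N}$ for every $p$.

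*Proof.* Consider a state $A$ with $0\notin\bar A$. Choose $x_0\in A$ of minimal Euclidean norm $\rho\le N$, and set $x_{j+1}=x_j^+$ until the origin is reached. Since
$$|x_j|^2-|x_{j+1}|^2=2|x_j|_\infty-1,$$
each step reduces the norm by at least $1/(2\sqrt d)$.

Suppose $\rho$ exceeds a large constant $\rho_0$. For $j\ge2$, every neighbour $w$ of $x_j$ satisfies
$$|w|^2\le|x_j|^2+2|x_j|_\infty+1\le|x_{j-1}|^2+2\le|x_1|^2+2<\rho^2.$$
Thus $x_j\in D_A$ for $j\ge2$. Also $B(0,\rho-1)\subset D_A$.

For $J=\lceil4\sqrt d\rceil$, (1) gives $u_A(x_J)\ge cN^{1-d}$. Since $u_A$ is superharmonic in $D_A$, we have $u_A(x_2)\ge(2d)^{-J}u_A(x_J)$. Hence the tip site $x_1$ joins at rate at least $cN^{1-d}$. Its addition reduces $\rho$ by at least $1/(2\sqrt d)$.

If $\rho\le\rho_0$, choose $x_0$ of minimal $\ell^1$ norm instead. Then $x_2,x_3,\dots,0$ is a path of bounded length in $D_A$. So $x_1$ joins at rate at least $c$, and its addition reduces the minimal $\ell^1$ norm by one.

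At most $CN$ jumps of these two kinds can occur. Therefore $\tau$ is dominated by a sum of $CN$ independent exponential variables of mean $CN^{d-1}$. A Chernoff bound finishes the proof. ∎

### 5.2 Screening is bounded by entropy

Put $T=C_0N^d$, $\delta=N^{-2d}$ and $B=B(0,N)$. Define
$$
S(A,y)=\sum_{w\in\mathcal T(A)\setminus\{y\}}\log\frac{\lambda_A(w)+\delta}{\lambda_{A+y}(w)+\delta},
\qquad
\Lambda(A)=\sum_{y\in\mathcal T(A)}\lambda_A(y)S(A,y).
$$
Every term is nonnegative because $u_{A+y}\le u_A$. The quantity $\Lambda$ is the rate at which tips screen one another.

**Lemma 9.** $\displaystyle \mathbb E\int_0^T\Lambda(A_t)\,dt\le C(N^{d-1}+pN^d)\log N$.

*Proof.* We use the standard entropy production inequality, comparing the chain with one in which tips retract. For each transition $A\to A+y$ of positive rate, define a reverse rate
$$
\hat r_A(y)=\begin{cases}\delta+\lambda_{A+y}(y^+),&y^+\in\mathcal T(A+y)\setminus\mathcal T(A),\\ \delta,&\text{otherwise.}\end{cases}
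$$
Put
$$\pi(A)=\sum_{y\in\mathcal T(A)}\lambda_A(y).$$

The total forward rate out of a state $A'$ is at least $\pi(A')$. The total reverse rate out of $A'$ is at most $\pi(A')+\delta|B|$. Indeed, $\lambda_{A'}(w)$ enters the rate of removing $y$ only if $y$ is the unique site of $A'$ with $y^+=w$.

Let $\mu_t$ be the law of $A_t$, and let $H(t)$ be its Shannon entropy. For $t>0$,
$$H'(t)=\sum_{A,y}\mu_t(A)r_A(y)\log\frac{\mu_t(A)}{\mu_t(A+y)},$$
where the sum is over transitions of positive rate from reachable states. Apply $\log z\ge1-1/z$ with
$$z=\frac{\mu_t(A)r_A(y)}{\mu_t(A+y)\hat r_A(y)}.$$
The bounds on the total rates give
$$H'(t)\ge\mathbb E\sum_yr_{A_t}(y)\log\frac{\hat r_{A_t}(y)}{r_{A_t}(y)}-\delta|B|. \tag{7}$$

Now define
$$\Phi(A)=\sum_{w\in\mathcal T(A)}\log\bigl(1+\lambda_A(w)/\delta\bigr)\ge0.$$
Adding $y$ removes $y$ from the tip set if it was there, and the only possible new tip site is $y^+$. Hence
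$$\Phi(A+y)-\Phi(A)=\log\frac{\hat r_A(y)}\delta-\mathbf 1_{y\in\mathcal T(A)}\log\Bigl(1+\frac{\lambda_A(y)}\delta\Bigr)-S(A,y).$$

Subtract $\frac{d}{dt}\mathbb E\Phi(A_t)$ from (7). The reverse rates cancel, and the coefficient of $r_A(y)$ becomes
$$\log\frac\delta{r_A(y)}+\mathbf 1_{y\in\mathcal T(A)}\log\Bigl(1+\frac{\lambda_A(y)}\delta\Bigr)+S(A,y).$$
At a tip site $r_A(y)=\lambda_A(y)$, so this coefficient is at least $S(A,y)$. At other sites it is at least $-\log(1/\delta)$, and those sites have total rate at most $p$. Integrating, and using $H(0)=0$ and $\Phi\ge0$, gives
$$\mathbb E\int_0^T\Lambda(A_t)\,dt\le H(T)+\Phi(A_0)+pT\log(1/\delta)+\delta|B|T. \tag{8}$$

We have $|\mathcal T(A_0)|\le CN^{d-1}$, so $\Phi(A_0)\le CN^{d-1}\log N$. Also $\delta|B|T\le C$. It remains to bound $H(T)$.

Let $Q$ be the set of sites added by time $T$ that were not tip sites when they were added. Then
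$$\mathbb E|Q|\le pT,\qquad |\mathcal T(A_T)|\le|\mathcal T(A_0)|+|Q|.$$
The pair $(Q,\mathcal T(A_T))$ determines $A_T$. To recover $A_T\setminus A_0$, start from each point of $\mathcal T(A_0)\cup Q$, follow $x\mapsto x^+$, and keep the sites strictly before the first point of $\mathcal T(A_T)$.

A random subset $X\subset B$ has entropy at most $\log(|B|+1)+\mathbb E|X|\log|B|$. Therefore $H(T)\le C(N^{d-1}+pT)\log N$. Substituting in (8) proves the lemma. ∎

### 5.3 Tips that capture many particles screen one another

Fix a state $A$, and write $D=D_A$, $u=u_A$ and $\lambda=\lambda_A$. For each tip site $y$ with $\lambda(y)>0$, choose a neighbour $y^*$ maximizing $u$. Then
$$\lambda(y)\le u(y^*)\le2d\,\lambda(y).$$
Since $y^*$ has a neighbour outside $D$, we have $G_D(y^*,y^*)\le2d$. Adding $y$ removes $y^*$ from $D$. Thus, for every $z$,
$$u_A(z)-u_{A+y}(z)\ge\frac{u(y^*)\,G_D(y^*,z)}{G_D(y^*,y^*)}\ge\frac{u(y^*)\,G_D(y^*,z)}{2d}. \tag{9}$$

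Taking $z=0$ shows that this jump reduces $u(0)$ by at least $\lambda(y)^2/(2d)$. Put $\Theta(A)=\sum_{y\in\mathcal T(A)}\lambda_A(y)^3$. Since $u_t(0)$ is nonnegative and nonincreasing,
$$\mathbb E\int_0^T\Theta(A_t)\,dt\le2d\,u_{A_0}(0)\le C\log N. \tag{10}$$

**Lemma 10.** Every state $A$ satisfies
$$\pi(A)^3\le C\log^5N\,\bigl(\Lambda(A)+\Theta(A)+N^{-d}\bigr).$$

*Proof.* We may assume $\pi>2\delta|B|$, since otherwise the bound is immediate.

**Step 1: tips of comparable weight.** Tip sites with $\lambda<\delta$ carry at most half of $\pi$. The others fall into at most $C\log N$ dyadic classes $b\le\lambda<2b$, with $\delta\le b\le1$. One class carries at least $c\pi/\log N$.

The map $y\mapsto y^*$ is at most $2d$-to-one. Let $Y\subset D$ be the image of this class, and put $q=b|Y|$. Then
$$c\pi/\log N\le q\le1,\qquad b\le u\le4db\ \text{ on }Y.$$

For distinct $y,w$ in the class, (9) gives
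$$\log\frac{\lambda_A(w)+\delta}{\lambda_{A+y}(w)+\delta}\ge\frac{\lambda_A(w)-\lambda_{A+y}(w)}{3b}\ge c\,G_D(y^*,w^*).$$
Consequently,
$$\Lambda\ge cb\sum_{\substack{x,x'\in Y\\x\ne x'}}G_D(x,x'),\qquad\Theta\ge\frac{q^3}{|Y|^2}. \tag{11}$$
The second inequality proves the lemma if $|Y|<8d$. Assume from now on that $|Y|\ge8d$.

**Step 2: a measure on a level set of $u$.** Let $\bar G=\max G_D$, so that $1\le\bar G\le C\log N$. Put
$$h=16d^2\bar G/|Y|,\qquad v=\min(u,h).$$
Since $q\le1$, we have $h\ge b$, so $v\ge b$ on $Y$.

The function $v$ is superharmonic in $D$ and vanishes outside $D$. Hence $v=G_D\nu$, where $\nu=-\Delta v\ge0$ on $D$. Let $e(w)$ be the probability of leaving $D$ in one step from $w$. Then $G_De=1$ on $D$, so
$$\sum_{z\in D}\nu(z)=\sum_{w\in D}v(w)e(w)\le\sum_{w\in D}u(w)e(w)=1.$$

We claim that
$$G_D(x,z)\le q/2\quad\text{whenever }x\in Y\text{ and }\nu(z)>0. \tag{12}$$
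If $z=0$, then $G_D(x,0)=u(x)\le4db\le q/2$. If $z\ne0$ and $\nu(z)>0$, then $u\ge h$ at $z$ or at one of its neighbours, so $u(z)\ge h/(2d)$. By superharmonicity, a walk from $x$ hits $z$ before leaving $D$ with probability at most $u(x)/u(z)$. Therefore
$$G_D(x,z)\le\bar G\,u(x)/u(z)\le8d^2b\bar G/h=q/2,$$
which proves (12).

Let $f(z)=\sum_{x\in Y}G_D(x,z)$ and $F=\sum_z\nu(z)f(z)=\sum_{x\in Y}v(x)\ge q$. By Cauchy–Schwarz, $\sum_z\nu(z)f(z)^2\ge F^2$. Removing the diagonal terms with (12) gives
$$\sum_{\substack{x,x'\in Y\\x\ne x'}}\ \sum_zG_D(x,z)\nu(z)G_D(z,x')\ge F^2-\frac{qF}2\ge\frac{q^2}2. \tag{13}$$

**Step 3: comparison with $G_D(x,x')$.** Give each nearest-neighbour path $\omega$ from $x$ to $x'$ in $D$ the weight $m(\omega)=(2d)^{-|\omega|}$. Put $\ell(\omega)=h^{-1}\sum_{j=0}^{|\omega|}\nu(\omega_j)$. Then
$$\sum_\omega m(\omega)=G_D(x,x'),\qquad \sum_\omega m(\omega)\ell(\omega)=\frac1h\sum_zG_D(x,z)\nu(z)G_D(z,x').$$

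We bound the moments of $\ell$ by Khas'minskii's argument. The nonnegative matrix $P(w,z)=G_D(w,z)\nu(z)/h$ has row sums $v(w)/h\le1$. Ordering the $k$ times in the expansion of $\ell^k$ gives
$$\sum_\omega m(\omega)\ell(\omega)^k\le k!\,(P^kG_D)(x,x')\le k!\,\bar G.$$
Thus $\sum_\omega m(\omega)e^{\ell(\omega)/2}\le2\bar G$.

For all $\ell,L\ge0$ we have $\ell\le L+4e^{-L/4}e^{\ell/2}$. Taking $L=40d\log N$ and using (13), we obtain
$$\frac{q^2}{2h}\le L\sum_{\substack{x,x'\in Y\\x\ne x'}}G_D(x,x')+8\bar G|Y|^2N^{-10d}.$$
Multiply by $b\le1$. Since $b/h=q/(16d^2\bar G)$, inequality (11) yields
$$q^3\le C\log^2N\,(\Lambda+N^{-d}).$$
The lemma follows from $\pi\le Cq\log N$. ∎

### 5.4 Conclusion

Lemmas 9 and 10, together with (10), give
$$\mathbb E\int_0^T\pi(A_t)^3\,dt\le CN^d(p+N^{-1})\log^6N.$$
Sites are added at rate at most $\pi(A_t)+p$. At time $\tau$ the origin is a tip site, so the next particle sticks there. By Hölder's inequality and Lemma 8,
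$$
\begin{aligned}
\mathbb EM_N(p)&\le1+|B|\,\mathbb P(\tau>T)+pT+T^{2/3}\Bigl(\mathbb E\int_0^T\pi(A_t)^3\,dt\Bigr)^{1/3}\\
&\le CN^d(p+N^{-1})^{1/3}\log^2N.
\end{aligned}
$$
This proves Theorem 3. ∎
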